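\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
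\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}

\begin{document}

\title[Tropical vector bundles and Schubert calculus]{Tropical vector bundles, Chern classes, and Schubert calculus on the Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tropical vector bundles, defined as families of tropical linear spaces over a rational polyhedral space. They include the locally split bundles of tropical scheme theory and the toric bundles of Khan--Maclagan and Kaveh--Manon. We prove a projective bundle theorem in integral tropical cohomology, with no smoothness, balancing or realizability hypothesis, and obtain a theory of Chern classes. Every vector bundle on a projective variety has a tropicalization with the same Chern numbers. We then show that the cohomology ring of the Grassmannian is a direct summand of that of the Dressian, and that on tropical manifolds every class coming from the infinite Dressian is a polynomial in Chern classes. Finally, we prove that every bundle on a tropical toric variety is equivariant and is described by Klyachko data.
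\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we approach vector bundles in tropical geometry through their total spaces. A classical vector bundle can be described by transition functions with values in $\mathrm{GL}_r$. It can also be described, locally, as a family of linear subspaces of a fixed vector space, that is, by maps to a Grassmannian. Over the tropical semifield $\T=(\R\cup\{-\infty\},\max,+)$ these two descriptions lead to very different theories.

The first description is rigid, because every invertible tropical matrix is monomial. It was used by Allermann \cite{All12}, who defined Chern classes for such bundles, and by Gross, Ulirsch and Zakharov \cite{GUZ22} on metric graphs. In \cite{JMTa}, Jun, Mincheva and Tolliver showed that locally free sheaves on irreducible schemes over $\T$ are sums of line bundles. In \cite{JMTb} they proved the equivariant version of this splitting, together with a Klyachko classification in which only free matroids occur.

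In \cite{KhM26} Khan and Maclagan, and in \cite{KM24} Kaveh and Manon, obtained indecomposable bundles on tropical toric varieties by replacing the vector space in Klyachko's classification with a matroid. Kaveh and Manon defined Chern classes for these bundles, extending the tautological classes of Berget, Eur, Spink and Tseng \cite{BEST23}. This toric theory has since advanced considerably: see Chong and Kaveh \cite{CK26} for Euler characteristics, Larson and Partida \cite{LP26} for Hodge theory, and Larson and Stapledon \cite{LS26} for the nonnegativity of the Schubert coefficients of a matroid.

The toric theory uses a single matroid, moved around by a torus. On other bases, Khan and Maclagan define bundles by restriction from a toric variety, and they ask which algebraic bundles are reached in this way. Not all of them are. For example, the tautological bundle on $\Gr(2,4)$ is not pulled back from any smooth toric variety, because its second Chern class is not a polynomial in divisor classes.

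Here we follow the second description and let the valuated matroid vary. The role of the Grassmannian is played by the compact Dressian $\Dr(r,n)$, the space of all valuated matroids of rank $r$ on $n$ elements. Families of this kind are natural: the universal one appears in \cite{MS15,BEZ21}, and Baker and Lorscheid \cite{BL21} study families of matroids over ordered blue schemes. The difficulty is to show that they behave like vector bundles. They are not locally trivial, their fibers need not be realizable, and there is no evident splitting principle. Moreover the Dressian is much larger than the Grassmannian; already $\dim\Dr(3,n)$ grows quadratically in $n$ \cite{HJJS09}. We show that the classical theory of Chern classes nevertheless holds for these families, with integer coefficients.

\subsection{Summary of results}

By a \emph{space} we mean a rational polyhedral space. We write $H(X)=\bigoplus H^{a,b}(X)$ for its integral tropical cohomology ring \cite{IKMZ19,GS23}. A \emph{tropical vector bundle} of rank $r$ on $X$ is a space over $X$ that is locally pulled back from the universal tropical linear space $S\to\Dr(r,n)$ (Definition~\ref{def:bundle}). It has a projectivization $\PP(E)$, with a hyperplane class $\zeta\in H^{1,1}(\PP(E))$. Our first result is the basis of the theory.

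\begin{thmA}[Theorem~\ref{thm:pb}]
Let $E$ be a tropical vector bundle of rank $r$ on any space $X$. Then $H(\PP(E))$ is a free $H(X)$-module with basis $1,\zeta,\dots,\zeta^{r-1}$.
\end{thmA}

The main point is local. Although the combinatorial type of the fibers jumps, the sheaf of forms on the total space has stalks that are free over the stalks on the base (Proposition~\ref{pro:local}). Following Grothendieck \cite{Gro58}, we then define Chern classes $c_i(E)\in H^{i,i}(X)$.

\begin{thmB}[Propositions~\ref{pro:chern}, \ref{pro:dual} and \ref{pro:det}]
Chern classes commute with pullback, extend the first Chern class of line bundles, and satisfy $c(E\oplus E')=c(E)c(E')$. On $\Dr(r,n)$, the class $-c_1(S)$ is the Pl\"ucker hyperplane class, and the bundle $S^\perp$ of dual valuated matroids satisfies
\[
c(S)\cdot\sum_i(-1)^ic_i(S^\perp)=1.
\]
\end{thmB}

These bundles are general enough to receive all algebraic ones.

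\begin{thmC}[Theorem~\ref{thm:trop}]
Every vector bundle $\cE$ on a projective variety $Y$ over an algebraically closed valued field has a tropicalization, which is a tropical vector bundle on a tropicalization of $Y$. For every subvariety $W\subseteq Y$, its Chern numbers on $\trop(W)$ equal those of $\cE$ on $W$.
\end{thmC}

Since Theorem A allows any base, it applies to the Dressian itself.

\begin{thmD}[Theorem~\ref{thm:schubert}]
The Chern classes of $S$ define a split injective ring homomorphism
\[
H^*(\Gr(r,n)(\mathbb C),\Z)\longrightarrow H(\Dr(r,n)).
\]
It is an isomorphism if $\min(r,n-r)\le2$.
\end{thmD}

Thus Schubert classes exist on the whole Dressian, including its non-realizable part, and they multiply by the Littlewood--Richardson rule. This is an analogue for valuated matroids of the theorem of Anderson and Davis \cite{AD02} on the mod $2$ cohomology of the space of oriented matroids. We do not know whether the map is surjective in general. However, in the limit $n\to\infty$ any further classes vanish on all tropical manifolds. In this sense the infinite Dressian plays the role of $BU(r)$.

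\begin{thmE}[Theorem~\ref{thm:universal}]
For every $\kappa\in\varprojlim_nH^{a,b}(\Dr(r,n))$ there is a unique $P\in\Z[c_1,\dots,c_r]$ such that $f^*\kappa=P(c(f^*S))$ for all morphisms $f\colon X\to\Dr(r,n)$ from tropical manifolds.
\end{thmE}

Finally, we return to toric varieties. Our definition mentions no group action, and yet it gives back the toric theory.

\begin{thmF}[Theorem~\ref{thm:klyachko}]
Every tropical vector bundle on a tropical toric variety is torus-equivariant, and its charts are given by the Klyachko data of a tropical toric vector bundle in the sense of Khan and Maclagan. All such data occur.
\end{thmF}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the facts that we use from the literature, and Section~\ref{sec:bundles} defines tropical vector bundles.

In Sections~\ref{sec:pb} and~\ref{sec:chern} we prove Theorems A and B.

In Section~\ref{sec:trop} we tropicalize algebraic bundles and prove Theorem C.

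In Section~\ref{sec:dressian} we study the cohomology of Dressians and prove Theorems D and E.

In Section~\ref{sec:klyachko} we prove Theorem F.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical cohomology}

We follow Gross and Shokrieh \cite[\S2]{GS23}, with $-\infty$ in place of $+\infty$. A space $X$ is locally an open subset of a finite union of rational polyhedra in some $\T^m$. It carries a sheaf $\Aff_X$ of real-valued integral affine functions. Morphisms are continuous maps that pull back affine functions to affine functions. We call a morphism $X\to\T$ a \emph{monomial}; it is a continuous function that is affine wherever it is finite.

Let $X^{\max}$ be the set of points that have a neighborhood isomorphic to an open subset of some $\R^k$. Put $\Omega^1_X=\Aff_X/\R$, and let $\Omega^a_X$ be the quotient of $\bigwedge^a\Omega^1_X$ by the forms that vanish on $X^{\max}$. Its stalks are free abelian groups of finite rank, and forms pull back along morphisms. By definition $H^{a,b}(X)=H^b(X,\Omega^a_X)$. Classes in $H^{a,a}(X)$ are central in $H(X)$.

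A line bundle is an $\Aff_X$-torsor. Its first Chern class in $H^{1,1}(X)$ is induced by $d\colon\Aff_X\to\Omega^1_X$, with the sign chosen so that $\cO(1)$ has degree $1$ on $\TP^1$. We will use the following standard property of cup products: if finitely many open sets $U_i$ cover $X$ and $\alpha_i\in H(X)$ vanishes on $U_i$, then $\prod\alpha_i=0$.

\begin{lem}\label{lem:basic}
Let $I=[-\infty,0]$.
\begin{enumerate}
\item The projection $X\times I\to X$ induces an isomorphism on $H$.
\item $H(\TP^m)=\Z[\zeta]/(\zeta^{m+1})$, where $\zeta=c_1(\cO(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The restriction of $\Omega^a_{X\times I}$ to $\{x\}\times I$ is the sum of the constant sheaf $\Omega^a_{X,x}$ and the extension by zero of $\Omega^{a-1}_{X,x}$ from $(-\infty,0]$. A half-open interval has no compactly supported cohomology, so the claim follows from proper base change.

(2) For $A\subseteq\{0,\dots,m\}$, let $j_A$ be the inclusion of the open set on which the coordinates in $A$ are finite. There is an exact sequence $0\to\Omega^1\to\bigoplus_ij_{i!}\Z\to\Z\to0$ with extension class $\pm\zeta$. Its exterior powers give
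\[
0\to\Omega^a\to\bigoplus_{|A|=a}j_{A!}\Z\to\Omega^{a-1}\to0.
\]
For $1\le a\le m$ the middle term is acyclic, because $H^*_c(\R^{a-1}\times\T^{m+1-a},\Z)=0$. Hence multiplication by $\zeta$ is an isomorphism $H^{a-1,b-1}\to H^{a,b}$. Since $\TP^m$ is contractible, the claim follows.
\end{proof}

\subsection{Tropical cycles}

A tropical cycle is a balanced weighted polyhedral subset. We need three facts.

\begin{enumerate}
\item[(C1)] A tropical $k$-cycle $Z$ on $X$ has a class $[Z]\in H^{BM}_{k,k}(X)$. Borel--Moore homology is an $H(X)$-module under cap product and satisfies the projection formula. The cycle class commutes with proper pushforward and with intersection with Cartier divisors \cite[\S\S4--5]{GS23}.
\item[(C2)] If $X$ is a tropical manifold, cap product with $[X]$ is an isomorphism from $H(X)$ to Borel--Moore homology \cite{JRS18}, \cite[\S6]{GS23}.
\item[(C3)] If $W$ is a subvariety of a product of projective spaces over an algebraically closed valued field, then its extended tropicalization is a tropical cycle with the same multidegrees as $W$ \cite[\S3.6]{MS15}, \cite{OP13}.
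\end{enumerate}
For compact $X$ we write $\int_Z\alpha$ for the degree of $\alpha\cap[Z]$.

\subsection{Tropical linear spaces}

The Dressian $\Dr(r,n)\subseteq\TP^{\binom nr-1}$ is the space of valuated matroids $p=(p_B)$ of rank $r$ on $[n]$. We write $\Dr(r,G)$ for another ground set $G$. The sets $B$ with $p_B\ne-\infty$ are the bases of a matroid $M(p)$, and $p_B=-\infty$ whenever the index has a repeated element. The tropical linear space $L(p)\subseteq\T^n$ consists of the vectors $v$ such that, for each $A$ of size $r+1$,
\begin{equation}\label{eq:circuit}
\max_{i\in A}\,(p_{A-i}+v_i)\quad\text{is attained twice or equals }-\infty.
\end{equation}
The \emph{zero set} of $v$ is $\{i:v_i=-\infty\}$, and its complement is the \emph{support}. We write $v(B)=\sum_{i\in B}v_i$. If $B_F$ is a basis of $F\subseteq[n]$, the contraction is given by $(p/F)_B=p_{B\cup B_F}$. The following facts can be found in \cite{Spe08}, \cite[Chapter 4]{MS15} and \cite[Theorem B]{BEZ21}.

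\begin{enumerate}
\item[(L1)] $L(p)$ determines $p$. It is the $\T$-submodule generated by the \emph{cocircuits} $(p_{J+i})_{i\in[n]}$, where $|J|=r-1$.
\item[(L2)] The zero sets of vectors in $L(p)$ are exactly the flats of $M(p)$. The vectors vanishing on $F$ form $L(p/F)$. If $A$ is a spanning set, projection maps $L(p)$ onto $L(p|_A)$ and sends no nonzero vector to zero.
\item[(L3)] Let $v\in\T^n$ have zero set $F$. The sets $B$ maximizing $(p/F)_B-v(B)$ are the bases of a matroid $N_v$ on the support of $v$. One has $v\in L(p)$ if and only if $N_v$ has no loops.
\item[(L4)] If $p$ is the tropicalized Pl\"ucker vector of a subspace $V$, then $L(p)=\trop(V)$.
\end{enumerate}

\subsection{Orlik--Solomon algebras}

Let $N$ be a matroid without loops. The algebra $\OS(N)$ is the exterior algebra over $\Z$ on generators $x_i$, one for each element, modulo the elements $\bigwedge_{i\in C-j}(x_i-x_j)$ for circuits $C\ni j$.

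\begin{enumerate}
\item[(O1)] For an ordered basis $b_1,\dots,b_s$ of $N$, let $l(j)$ be the least $l$ with $j\in\cl\{b_1,\dots,b_l\}$. Then $x_j\mapsto du_{l(j)}$ defines a homomorphism $\OS(N)\to\bigwedge(du_1,\dots,du_s)$. These homomorphisms are the restrictions to the maximal cones of the Bergman fan, and they are jointly injective \cite{Zha13}.
\item[(O2)] If $e$ is parallel to another element, then $\OS(N\setminus e)=\OS(N)$. Otherwise, taking the coefficient of $x_e$ gives an exact sequence \cite[\S3.1]{OT92}
\[
0\to\OS^k(N\setminus e)\to\OS^k(N)\to\OS^{k-1}(N/e)\to0.
\]
\end{enumerate}

\section{Tropical vector bundles}\label{sec:bundles}

A morphism $p\colon U\to\Dr(r,n)$ is given locally by monomials $p_B$ that satisfy the tropical Pl\"ucker relations, one of which is finite. Put
\[
L_U(p)=\{(x,v)\in U\times\T^n: v\in L(p(x))\}.
\]
By \eqref{eq:circuit} this is a closed, locally polyhedral subset of $U\times\T^n$, and hence a space.

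\begin{mydef}\label{def:bundle}
A \emph{tropical vector bundle} of rank $r\ge1$ on $X$ is a morphism $E\to X$, with a $\T$-module structure on each fiber, that satisfies the following condition. Each point has a neighborhood $U$, a morphism $p\colon U\to\Dr(r,n)$ for some $n$, and an isomorphism $E|_U\cong L_U(p)$ over $U$ that is linear on fibers.
\end{mydef}

We call such an isomorphism a \emph{chart}. Pullbacks, direct sums and twists by line bundles are defined in charts. The \emph{projectivization} $\pi\colon\PP(E)\to X$ is the quotient by $\R$ of the complement of the zero section. In a chart it is a closed subspace of $U\times\TP^{n-1}$, so $\pi$ is proper. The complement of the zero section is an $\R$-torsor over $\PP(E)$, which defines $\cO(-1)$. We put $\zeta=c_1(\cO(1))$.

\begin{myeg}
Charts with $n=r$ give the bundles with fiber $\T^r$ and monomial transition matrices. These are the kind considered in \cite{All12,GUZ22}, and they include the $\T$-points of the toric vector bundles of \cite{JMTb}.
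\end{myeg}

\begin{myeg}
The identity of $\Dr(r,n)$ defines the \emph{tautological bundle} $S$. For $r<n$, the dual valuated matroids $p^*_B=p_{[n]\setminus B}$ define a bundle $S^\perp$ of rank $n-r$. We write $\ell\in H^{1,1}(\Dr(r,n))$ for the Pl\"ucker hyperplane class.
\end{myeg}

\begin{myeg}\label{eg:copies}
Let $\varphi\colon G\to[n]$ be a map, and let $a\in\T^G$ have a finite coordinate in each fiber of $\varphi$. For $p\in\Dr(r,n)$ put $p^a_B=p_{\varphi(B)}+a(B)$ if $\varphi$ is injective on $B$, and $p^a_B=-\infty$ otherwise. Then $p^a\in\Dr(r,G)$ replaces each element of $p$ by rescaled parallel copies, and
\[
L(p^a)=\{(a_g+v_{\varphi(g)})_{g\in G}:v\in L(p)\}.
\]
\end{myeg}

\section{The projective bundle theorem}\label{sec:pb}

In this section we first compute the stalks of the sheaf of forms on a total space. We then compute the cohomology of a single fiber, and combine the two.

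Let $E=L_X(p)$ and $(x,v)\in E$. The algebra $\Omega^*_{E,(x,v)}$ is generated by $\Omega^1_{X,x}$ and the forms $dv_i$ for $i$ in the support of $v$. Let $J$ be the ideal generated by $\Omega^1_{X,x}$, and let $N_v$ be the matroid given by (L3) for $p(x)$.

\begin{pro}\label{pro:local}
With the same notation as above, $x_i\mapsto dv_i$ induces isomorphisms
\[
\Omega^a_{X,x}\otimes\OS(N_v)\xrightarrow{\ \sim\ }J^a/J^{a+1}\qquad(a\ge0).
\]
In particular, for a single tropical linear space $L$ one has $\Omega^*_{L,v}=\OS(N_v)$.
\end{pro}

\begin{proof}
Let $F$ be the zero set of $v$, and let $B_F$ be a basis of $F$ in $M(p(x))$.

We first show that the map is well defined; it is then clearly surjective. Let $C$ be a circuit of $N_v$ and $j\in C$. Extend $C-j$ to a basis $B'$ of $N_v$, and put $A=B_F\cup B'\cup\{j\}$. At $(x,v)$ the terms of \eqref{eq:circuit} with $i\in B_F$ equal $-\infty$. A term with $i\in B'+j$ is maximal exactly when $B'+j-i$ is a basis of $N_v$, that is, when $i\in C$.

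The functions $y_i=p_{A-i}+v_i$ with $i\in C$ are therefore affine near $(x,v)$. By continuity they dominate the other terms there, so at each nearby point of $E$ two of them are equal. Locally on $E^{\max}$ two of them are then identically equal. Hence $\bigwedge_{i\in C-j}(dy_i-dy_j)=0$. Modulo $J$ this is the Orlik--Solomon relation of $C$.

For injectivity we use a family version of Rinc\'on's local parametrization of a tropical linear space \cite{Rin13}. Let $\omega_1,\dots,\omega_m$ be a basis of $\Omega^a_{X,x}$. Suppose that
\begin{equation}\label{eq:relation}
\sum_k\omega_k\wedge\alpha_k(dv)+\eta=0
\end{equation}
on a neighborhood $W$ of $(x,v)$, where $\eta\in J^{a+1}$ and the $\alpha_k$ are exterior polynomials. We must show that each $\alpha_k$ is zero in $\OS(N_v)$. By (O1) it is enough to fix an ordered basis $b_1,\dots,b_s$ of $N_v$, and to show that the images $\bar\alpha_k\in\bigwedge(du_1,\dots,du_s)$ vanish.

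Put $B=B_F\cup\{b_1,\dots,b_s\}$. For $x'$ near $x$ and $u\in\R^s$, define
\[
\theta(x',u)_j=\max_{1\le l\le s}\bigl(u_l+v_{b_l}+p_{B-b_l+j}(x')-p_B(x')\bigr).
\]
The map $\theta$ is continuous, and $\theta(x',u)\in L(p(x'))$ by (L1). Consider the point $(x,0)$. For $j\in F$ all terms equal $-\infty$. For $j\notin F$ the $l$-th term is at most $v_j$, with equality exactly when replacing $b_l$ by $j$ gives a basis of $N_v$. The largest such $l$ is the index $l(j)$ of (O1). In particular $\theta(x,0)=v$.

Choose $u^0$ close to $0$ with $u^0_1<\dots<u^0_s$. On a small neighborhood $U'\times D$ of $(x,u^0)$, the point $(x',\theta(x',u))$ lies in $W$, and for $j\notin F$ we have
\[
\theta(x',u)_j=u_{l(j)}+(\text{an affine function of }x').
\]
The remaining coordinates of $\theta$ are maxima of monomials. So $\theta$ is a morphism on a dense open subset of $(U'\cap X^{\max})\times D$. Pull \eqref{eq:relation} back to this subset, and take the component of degree $a$ in the first factor. We obtain $\sum_k\omega_k\otimes\bar\alpha_k=0$ on $U'\cap X^{\max}$. By the definition of $\Omega^a_X$, the $\omega_k$ are linearly independent on $U'\cap X^{\max}$. Hence all $\bar\alpha_k$ vanish.
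\end{proof}

The next argument is a version of the tropical modification technique of Shaw \cite{Sha13}; see also \cite{JRS18}.

\begin{lem}\label{lem:fiber}
If $L=L(p)$ has rank $r$, then $H(\PP(L))=\Z[\zeta]/(\zeta^r)$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=r$, this is Lemma~\ref{lem:basic}. Otherwise let $e$ be an element that is not a coloop, and let $L'=L(p|_{[n]-e})$. By (L2), projection gives a proper surjection $f\colon\PP(L)\to\PP(L')$, which pulls $\zeta$ back to $\zeta$. It is enough to show that $\Omega^*_{\PP(L')}\to Rf_*\Omega^*_{\PP(L)}$ is an isomorphism on stalks.

Fix a nonzero $w\in L'$. Its fiber is $K=\{t\in\T:(w,t)\in L\}$. Where a given coordinate is finite, $L$ and $L'$ are the products of $\PP(L)$ and $\PP(L')$ with $\R$. So it suffices to prove
\begin{equation}\label{eq:fiber}
\Omega^*_{L',w}\xrightarrow{\ \sim\ }R\Gamma(K,\Omega^*_L|_K).
\end{equation}
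All the stalks involved are given by Proposition~\ref{pro:local}.

Let $F\subseteq[n]-e$ be the zero set of $w$. If $e\in\cl(F)$, then $K=\{-\infty\}$, the matroids $N_w$ and $N_{(w,-\infty)}$ are equal, and \eqref{eq:fiber} holds. Otherwise we contract $F$, which changes none of the stalks. We may then assume that $w$ is finite and that $e$ is neither a loop nor a coloop. Put
\[
m'=\max_{B\not\ni e}\bigl(p_B-w(B)\bigr),\qquad m''=\max_{B\ni e}\bigl(p_B-w(B-e)\bigr),\qquad m=m''-m'.
\]
Let $N'$ and $N''$ be the matroids on $[n]-e$ formed by the maximizing sets $B$ and $B-e$, respectively. Then $N'=N_w$ has no loops. The matroid $N_{(w,t)}$ is as follows.
\begin{itemize}
\item For $t>m$, it has $e$ as a loop.
\item For $t=m$, it is a loopless matroid $N$ with $N\setminus e=N'$ and $N/e=N''$.
\item For $-\infty<t<m$, it is $N''$ with $e$ added as a coloop.
\item For $t=-\infty$, it is $N''$.
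\end{itemize}
If $N''$ has a loop, then $K=\{m\}$ by (L3), and $e$ is parallel to another element of $N$. So \eqref{eq:fiber} follows from (O2). If $N''$ has no loop, then $K=[-\infty,m]$, and the sheaf is constant on the open interval. Its cohomology is computed by the complex
\[
\OS(N)\oplus\OS(N'')\longrightarrow\OS(N'')\oplus\OS(N'')\,x_e.
\]
By (O2) this map is surjective with kernel $\OS(N')$, which proves \eqref{eq:fiber}.
\end{proof}

\begin{mythm}\label{thm:pb}
Let $E$ be a tropical vector bundle of rank $r$ on a space $X$. Then
\[
\bigoplus_{i=0}^{r-1}H^{k-i,q-i}(X)\longrightarrow H^{k,q}(\PP(E)),\qquad(\alpha_i)\mapsto\sum_i\pi^*\alpha_i\cdot\zeta^i,
\]
is an isomorphism for all $k$ and $q$.
\end{mythm}

\begin{proof}
Cup product with the powers of $\zeta$ defines a morphism
\[
\bigoplus_{i=0}^{r-1}\Omega_X^{k-i}[-i]\longrightarrow R\pi_*\Omega^k_{\PP(E)}
\]
in the derived category. We check that it is an isomorphism at each $x\in X$. By proper base change, the stalk of the right side is the cohomology of $\mathcal F=\Omega^k_{\PP(E)}|_{\PP(E_x)}$.

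Let $\mathcal F^a\subseteq\mathcal F$ be the subsheaf generated by multiples of elements of $\Omega^a_{X,x}$. Away from the zero section, $E$ is locally $\PP(E)\times\R$. So Proposition~\ref{pro:local} shows that restriction to the fiber and multiplication give isomorphisms
\[
\mathcal F^a/\mathcal F^{a+1}\cong\Omega^a_{X,x}\otimes\Omega^{k-a}_{\PP(E_x)}.
\]
By Lemma~\ref{lem:fiber}, this sheaf is acyclic unless $0\le k-a<r$. In that case its only cohomology is $\Omega^a_{X,x}\cdot\zeta^{k-a}$, in degree $k-a$. The map $\omega\mapsto\omega\cdot\zeta^{k-a}$ factors through $H^{k-a}(\mathcal F^a)$ and lifts this cohomology. The claim follows from the long exact sequences, by descending induction on $a$.
\end{proof}

\section{Chern classes}\label{sec:chern}

\begin{mydef}
The \emph{Chern classes} $c_i(E)\in H^{i,i}(X)$ are the coefficients of the unique polynomial
\[
f_E(t)=t^r+c_1(E)t^{r-1}+\dots+c_r(E)
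\]
with $f_E(\zeta)=0$ in $H(\PP(E))$. We put $c(E)=1+c_1(E)+\dots+c_r(E)$.
\end{mydef}

By Theorem~\ref{thm:pb} and division with remainder, $f_E$ divides every polynomial over $H(X)$ that vanishes at $\zeta$. We use this in place of the splitting principle.

\begin{pro}\label{pro:chern}
Let $E$ and $E'$ be tropical vector bundles on $X$.
\begin{enumerate}
\item Chern classes commute with pullback, and in rank one $c_1$ is the usual class.
\item For a line bundle $\mathcal L$ one has $f_{E\otimes\mathcal L}(t)=f_E(t+c_1(\mathcal L))$.
\item $c(E\oplus E')=c(E)c(E')$.
\item Suppose that $E'\to E$ is a morphism over $X$ that is linear on fibers and sends no nonzero vector to zero. Then $f_{E'}$ divides $f_E$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (1) follows from uniqueness, since in rank one $\PP(E)=X$ and $\cO(-1)=E$. For (2), twisting leaves $\PP(E)$ unchanged and replaces $\zeta$ by $\zeta-c_1(\mathcal L)$.

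For (3), cover $\PP(E\oplus E')$ by the complements of $\PP(E')$ and of $\PP(E)$. They project to $\PP(E)$ and to $\PP(E')$, compatibly with $\cO(1)$. So $f_E(\zeta)$ vanishes on the first and $f_{E'}(\zeta)$ on the second. Hence $f_E(\zeta)f_{E'}(\zeta)=0$.

For (4), the induced morphism $\PP(E')\to\PP(E)$ pulls $\zeta$ back to $\zeta$. So $f_E(\zeta)=0$ on $\PP(E')$.
\end{proof}

In particular, by (4) and (L2), deleting elements from a family does not change its Chern classes, as long as the remaining elements span in every fiber.

From now on we assume $0<r<n$, and we write $\bar c_i=(-1)^ic_i(S^\perp)$.

\begin{pro}\label{pro:dual}
In $H(\Dr(r,n))$ one has $c(S)\cdot(1+\bar c_1+\dots+\bar c_{n-r})=1$.
\end{pro}

\begin{proof}
Consider first $\Dr(1,n)=\TP^{n-1}$. Since $S^\perp$ is contained in the trivial bundle, Proposition~\ref{pro:chern}(4) gives $t^n=(t+k\ell)f_{S^\perp}(t)$ for some $k\in\Z$. Over a coordinate line, $S^\perp$ is the sum of $\cO(-1)$ and a trivial bundle, so $k=1$. Thus $f_{S^\perp}(t)=\sum_i(-\ell)^it^{n-1-i}$. In this case $\PP(S^\perp)$ is the incidence space
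\[
\mathcal I=\{(v,w)\in\TP^{n-1}\times\TP^{n-1}:\max_i(v_i+w_i)\text{ is attained twice or equals }-\infty\}.
\]
Write $\zeta$ and $-\eta$ for its two hyperplane classes. We have shown that
\begin{equation}\label{eq:incidence}
\sum_{i=0}^{n-1}\zeta^i\eta^{n-1-i}=0\quad\text{in }H(\mathcal I).
\end{equation}

Now let $r$ be arbitrary, and let $Y$ be the fiber product of $\PP(S)$ and $\PP(S^\perp)$ over $\Dr(r,n)$. By \eqref{eq:circuit}, each $v\in L(p)$ is incident to the cocircuits of $p^*$, and hence by (L1) to all of $L(p^*)$. So $Y$ maps to $\mathcal I$, and \eqref{eq:incidence} holds on $Y$.

Write $f=f_S$. By Proposition~\ref{pro:chern}(4) we have $t^n=f(t)g(t)$, with $g$ monic of degree $n-r$. The left side of \eqref{eq:incidence} equals the polynomial
\[
g(\eta)\,\frac{f(\zeta)-f(\eta)}{\zeta-\eta}+f(\zeta)\,\frac{g(\zeta)-g(\eta)}{\zeta-\eta}.
\]
The second summand vanishes on $Y$. The first has degree $r-1$ in $\zeta$, with leading coefficient $g(\eta)$. Theorem~\ref{thm:pb}, applied to $Y\to\PP(S^\perp)$, gives $g(\eta)=0$ in $H(\PP(S^\perp))$. Therefore $g(t)=\sum_i\bar c_it^{n-r-i}$, as required.
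\end{proof}

\begin{pro}\label{pro:det}
On $\Dr(r,n)$ one has $c_1(S)=-\ell$.
\end{pro}

\begin{proof}
Let $\delta=c_1(S)+\ell$. If $n=r+1$, then $S^\perp=\cO(-1)$, and $\delta=0$ by Proposition~\ref{pro:dual}.

In general, cover $\Dr(r,n)$ by the open sets $U_B=\{p_B\ne-\infty\}$. The morphism
\begin{equation}\label{eq:contract}
U_B\times I\to U_B,\qquad(p,s)\mapsto\bigl(p_{B'}+|B'\setminus B|\,s\bigr)_{B'},
\end{equation}
is the identity at $s=0$ and constant at $s=-\infty$. So $H^{1,0}(U_B)=H^{1,1}(U_B)=0$ by Lemma~\ref{lem:basic}. It follows that $\delta$ is represented by a unique \v Cech cocycle $(\omega_{BB'})$, and that $\omega_{BB'}=0$ if $\delta$ vanishes on $U_B\cup U_{B'}$.

Suppose that $A=B\cup B'$ has $r+1$ elements. Then $A$ spans over $U_B\cup U_{B'}$, so on this open set $\delta$ is pulled back from $\Dr(r,A)$. Hence $\omega_{BB'}=0$. For arbitrary $B,B'$ and $p\in U_B\cap U_{B'}$, the two bases are joined by single exchanges in $M(p)$. By the cocycle condition, $\omega_{BB'}$ vanishes near $p$.
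\end{proof}

\begin{cor}\label{cor:flag}
Let $p_j\colon X\to\Dr(j,n)$, for $1\le j\le r$, be morphisms with $L_X(p_1)\subseteq\dots\subseteq L_X(p_r)$. Put $\ell_j=p_j^*\ell$ and $\ell_0=0$. Then
\[
c(L_X(p_r))=\prod_{j=1}^r(1-\ell_j+\ell_{j-1}).
\]
\end{cor}

\begin{proof}
By Proposition~\ref{pro:chern}(4), the polynomials $f$ of two consecutive bundles differ by a monic linear factor. Proposition~\ref{pro:det} determines this factor.
\end{proof}

\section{Tropicalization of algebraic vector bundles}\label{sec:trop}

Let $Y\subseteq\PP^N$ be a projective variety over an algebraically closed valued field, and let $\cE$ be a vector bundle of rank $r$ on $Y$. Choose $m$ such that $\cE^\vee(m)$ is globally generated, and choose $n>r$ generating sections. They present $\cE(-m)$ as a subbundle of $\cO_Y^n$, and so embed $Y$ in $\PP^N\times\Gr(r,n)$. Using Pl\"ucker coordinates, we obtain
\[
X=\trop(Y)\subseteq\TP^N\times\Dr(r,n).
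\]
We define $\trop(\cE)=S|_X\otimes\cO_{\TP^N}(m)$. By (L4), its fiber at $\trop(y)$ is the tropicalization of the fiber $\cE_y$. As usual, the tropicalization depends on the coordinates chosen. We write $h$ for the hyperplane classes of $\PP^N$ and $\TP^N$.

\begin{mythm}\label{thm:trop}
With the same notation as above, let $W\subseteq Y$ be a subvariety of dimension $k$, and let $P$ be an integer polynomial of weighted degree $k$ in $h,c_1,\dots,c_r$. Then
\[
\int_{\trop(W)}P\bigl(h,c(\trop\cE)\bigr)=\int_WP\bigl(h,c(\cE)\bigr).
\]
\end{mythm}

\begin{proof}
By Proposition~\ref{pro:chern}(2) we may replace $\cE$ by $\cE(-m)$. Let $W^\circ$ be the intersection of $W$ with the torus orbit of $\PP^N\times\PP^{\binom nr-1}$ that contains its generic point. Choose a set $\{e_1,\dots,e_r\}$ whose Pl\"ucker coordinate is nonzero on $W^\circ$. Over $W^\circ$, the vectors of $\cE$ whose coordinates $e_{j+1},\dots,e_r$ vanish form a subbundle $\cE_j$ of rank $j$. Its nonzero Pl\"ucker coordinates are Pl\"ucker coordinates of $\cE$, so its classifying map is monomial.

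Let $W'$ be the closure of the graph of $W^\circ\to\prod_{j<r}\Gr(j,n)$. Then $W'\to W$ is birational. Since the graph is that of a monomial map, the cycle $\trop(W')$ pushes forward to $\trop(W)$. By the two projection formulas, we may compute on $W'$ and $\trop(W')$.

On $W'$ the $\cE_j$ extend to a complete flag of subbundles. So $c(\cE)=\prod_j(1-\ell_j+\ell_{j-1})$, where the $\ell_j$ are the Pl\"ucker hyperplane classes. By (L4) the flag tropicalizes to a flag over $\trop(W')$, and Corollary~\ref{cor:flag} gives the same formula for $c(\trop\cE)$. Both sides of the theorem are therefore the same integer combination of multidegrees, and they agree by (C3).
\end{proof}

\section{The cohomology of Dressians}\label{sec:dressian}

\subsection{Schubert calculus}

Recall that $H^*(\Gr(r,n)(\mathbb C),\Z)$ is generated by the Chern classes of the tautological subbundle and quotient bundle. The only relation is that the product of the two total classes is $1$. By Proposition~\ref{pro:dual}, sending these classes to $c_i(S)$ and $\bar c_i$ defines a ring homomorphism
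\[
\Phi\colon H^*(\Gr(r,n)(\mathbb C),\Z)\to H(\Dr(r,n)).
\]

\begin{mythm}\label{thm:schubert}
The homomorphism $\Phi$ has a left inverse that is linear over its source. It is an isomorphism if $\min(r,n-r)\le2$.
\end{mythm}

\begin{proof}
By Poincar\'e duality on the Grassmannian, for each $\alpha\in H(\Dr(r,n))$ there is a unique class $\Psi(\alpha)$ such that
\[
\int_{\Gr(r,n)}\Psi(\alpha)\,\beta=\int_{\trop\Gr(r,n)}\alpha\,\Phi(\beta)\quad\text{for all }\beta.
\]
The map $\Psi$ is linear over the source of $\Phi$. Theorem~\ref{thm:trop} for the tautological bundle gives $\Psi\Phi=\mathrm{id}$.

For the second claim, it is now enough to show that $H(\Dr(r,n))$ is free of rank $\binom nr$. By duality and Lemma~\ref{lem:basic} we may assume $r=2$. Let $K$ be an algebraically closed field with value group $\R$. For a nonzero $z\in K^n$, consider the subspace $z\wedge K^n\subseteq\bigwedge^2K^n$, of dimension $n-1$. Its Pl\"ucker coordinates are indexed by sets $T$ of $n-1$ edges of the complete graph. They equal $\pm\prod_iz_i^{\deg_T(i)-1}$ if $T$ is a spanning tree, and are zero otherwise. Indeed, when all $z_i\ne0$ the subspace is a rescaled graphic subspace, and these monomials have no common zero. They therefore define a tropical vector bundle $E$ of rank $n-1$ on $\TP^{n-1}$, whose fiber at $\trop(z)$ is $\trop(z\wedge K^n)$.

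Every valuated matroid of rank two is realizable over $K$ \cite{SS04}. So, by (L4), a point $p$ lies in $\PP(E_v)$ if and only if $p\in\Dr(2,n)$ and $v\in L(p)$. Thus $\PP(E)=\PP(S)$. Applying Theorem~\ref{thm:pb} to $E$ and then to $S$, we find that $H(\Dr(2,n))^{\oplus2}$ is free of rank $n(n-1)$.
\end{proof}

Let $s_\lambda$ denote the Schubert classes, indexed by the partitions in an $r\times(n-r)$ rectangle. Every tropical $k$-cycle $Z$ in $\Dr(r,n)$, realizable or not, now has \emph{Schubert numbers} $a_\lambda(Z)=\int_Z\Phi(s_\lambda)\in\Z$ for $|\lambda|=k$. Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$.

\begin{cor}
The Pl\"ucker degree of $Z$ is $\sum_\lambda f^\lambda a_\lambda(Z)$. In particular, the degree of every tropical cycle of dimension $r(n-r)$ in $\Dr(r,n)$ is a multiple of the degree of $\Gr(r,n)$.
\end{cor}

\begin{proof}
We have $\ell=\Phi(s_1)$ by Proposition~\ref{pro:det}, and $s_1^k=\sum f^\lambda s_\lambda$ by Pieri's rule.
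\end{proof}

\begin{rmk}
By Theorem~\ref{thm:trop}, the Schubert numbers of the tropicalization of a subvariety of $\Gr(r,n)$ are nonnegative. In view of \cite{LS26}, it is natural to ask whether this holds for every effective cycle in the Dressian. We do not prove this.
\end{rmk}

\subsection{Characteristic classes}

Adding a loop embeds $\Dr(r,n)$ in $\Dr(r,n+1)$. Put
\[
R_r=\bigoplus_{a,b}\varprojlim_nH^{a,b}(\Dr(r,n)).
\]
The classes $c_i(S)$ define elements $c_i\in R_r$.

\begin{lem}\label{lem:injections}
Let $\kappa\in R_r$, and let $G$ be a finite set. The restriction of $\kappa$ to $\Dr(r,G)$ does not depend on the choice of an injection $G\to[n]$.
\end{lem}

\begin{proof}
After enlarging $n$, it is enough to compare two injections with disjoint images. Example~\ref{eg:copies} gives a morphism $\Dr(r,G)\times\TP^1\to\Dr(r,G\sqcup G)$, which rescales the two copies of $G$ by the two coordinates of $\TP^1$. At the two ends of $\TP^1$ it restricts to the two inclusions. By Theorem~\ref{thm:pb}, every class has the same restriction to both ends.
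\end{proof}

Direct sum defines morphisms $(\TP^m)^r\to\Dr(r,r(m+1))$. By Theorem~\ref{thm:pb}, the cohomology of the source is $\Z[t_1,\dots,t_r]/(t_i^{m+1})$. By Lemma~\ref{lem:injections}, the pullbacks of $\kappa\in R_r$ are symmetric, and they are compatible as $m$ grows. This gives a homomorphism
\[
R_r\to\Z[t_1,\dots,t_r]^{S_r},
\]
which sends $c_i$ to $(-1)^i$ times the $i$-th elementary symmetric polynomial. If $\mathfrak n$ is its kernel, then
\[
R_r=\Z[c_1,\dots,c_r]\oplus\mathfrak n.
\]

\begin{mythm}\label{thm:universal}
Let $\kappa\in\mathfrak n$, let $f\colon X\to\Dr(r,n)$ be a morphism, and let $Z$ be a tropical cycle on $X$. Then $f^*\kappa\cap[Z]=0$. Consequently, $\mathfrak n$ is exactly the ideal of classes whose pullbacks to all tropical manifolds vanish.
\end{mythm}

\begin{proof}
The second claim follows from the first by (C2), since $(\TP^m)^r$ is a tropical manifold. To prove the first, we adapt the usual proof of the localization theorem in equivariant cohomology to a finite Borel construction.

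Fix $m\ge\binom nr^2$. Put $G=[n]\times\{0,\dots,m\}$ and $Y=(\TP^m)^n$. For $a\in\T^G$ as in Example~\ref{eg:copies}, let $[a]\in Y$ be its image. Define
\[
D=\{([a],p^a):p\in\Dr(r,n)\}\subseteq Y\times\Dr(r,G).
\]
Over each standard chart of $Y$ this is a product with $\Dr(r,n)$, so $D$ is a compact space. It carries the hyperplane classes $t_1,\dots,t_n$ of $Y$, and the classes $\ell$ and $\kappa$ of $\Dr(r,G)$. We claim that
\begin{equation}\label{eq:torsion}
\kappa\cdot t_1^m\cdots t_n^m=0\quad\text{in }H(D).
\end{equation}

Cover $D$ by the open sets $D_B=\{p_B\ne-\infty\}$, and put $t_B=\sum_{i\in B}t_i$. On $D_B$, the Pl\"ucker coordinates of $p^a$ lying over $B$ are the Segre coordinates of the factors of $Y$ indexed by $B$. So $\ell-t_B$ vanishes on $D_B$. Now rescale the elements that do not lie over $B$, as in \eqref{eq:contract}. This deforms $D_B\to\Dr(r,G)$ to a morphism that factors through the direct sum map of $(\TP^m)^B$. By Lemmas~\ref{lem:basic} and~\ref{lem:injections}, $\kappa$ also vanishes on $D_B$. Hence
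\[
\kappa\prod_{B'\ne B}(\ell-t_{B'})=0\quad\text{for every }B.
\]

Let $\Pi=\prod(t_B-t_{B'})$, the product being over ordered pairs with $B\ne B'$. Multiplying the Lagrange identity
\[
\sum_B\prod_{B'\ne B}\frac{\ell-t_{B'}}{t_B-t_{B'}}=1
\]
by $\Pi$ gives an identity of integer polynomials. It shows that $\kappa\,\Pi=0$. The polynomial $\Pi$ is homogeneous of degree at most $m$. If $\gamma\prod t_i^{k_i}$ is one of its terms, then $\Pi\prod t_i^{m-k_i}=\gamma\prod t_i^m$ in $H(Y)$. By Gauss's lemma, the coefficients $\gamma$ have no common factor. This proves \eqref{eq:torsion}.

Compactify $\R^G$ to $Q=(\TP^{m+1})^n$, where the $i$-th factor has coordinates $(0,a_{i0},\dots,a_{im})$ and hyperplane class $h_i$. Let $\widetilde X\subseteq X\times Q\times D$ be the closure of the graph of
\[
X\times\R^G\to D,\qquad(x,a)\mapsto([a],f(x)^a).
\]
It is proper over $X$, and it carries the closure $\widetilde Z$ of the cycle $Z\times\R^G$. The classes $t_i$ and $h_i$ are represented by the Cartier divisors of $\max_ja_{ij}$ and $\max(0,\max_ja_{ij})$. Intersecting $\R^{m+1}$ with $m$ copies of the first gives the diagonal line. Intersecting this line with the second gives the origin, with weight one. So, by (C1),
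\[
\prod_ih_it_i^m\cap[\widetilde Z]=[Z\times\{0\}].
\]
By \eqref{eq:torsion} we get $\kappa\cap[Z\times\{0\}]=0$. Pushing forward to $X$ gives $f_0^*\kappa\cap[Z]=0$, where $f_0(x)=f(x)^a$ with $a=0$. Finally, taking $(a_{i0},\dots,a_{im})=(0,s,\dots,s)$ with $s\in I$ deforms $f_0$ to $f$. Hence $f_0^*\kappa=f^*\kappa$.
\end{proof}

\section{Klyachko theorem for tropical vector bundles}\label{sec:klyachko}

Let $\Delta$ be a fan in $N_\R$ with dual lattice $\Lambda$, and let $n_\rho$ be the primitive generator of a ray $\rho$. Let $X_\Delta$ be the space of $\T$-points of the toric scheme of $\Delta$. It is glued from the spaces $U_\sigma=\Hom(\sigma^\vee\cap\Lambda,\T)$. We identify its dense orbit with $N_\R$ in such a way that $\chi^u(w)=-\langle u,w\rangle$. Then $\chi^u$ extends to a monomial on $U_\sigma$ if $u\in\sigma^\vee$. Otherwise it is unbounded above near each point of the orbit $O(\sigma)$.

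\begin{mydef}[\cite{KhM26}]
A \emph{Klyachko datum} consists of a simple valuated matroid $\nu$ on a set $G$, and flats $F^\rho(j)$ for each ray $\rho$ and each $j\in\Z$, subject to the following condition. For each cone $\sigma$ there are a basis $B$ and characters $u_b\in\Lambda$, for $b\in B$, such that
\begin{equation}\label{eq:klyachko}
F^\rho(j)=\cl\{b\in B:\langle u_b,n_\rho\rangle\ge j\}\quad\text{for all rays }\rho\text{ of }\sigma.
\end{equation}
\end{mydef}

We first describe the local models. Fix a simple valuated matroid $\nu$ on $G$. For a basis $B$ and $e\in G$, let $C(e,B)$ be the smallest subset of $B$ whose closure contains $e$. For $(e,u)\in G\times\Lambda$, consider the function
\[
y_{e,u}(w,v)=v_e-\chi^u(w)\quad\text{on }N_\R\times L(\nu).
\]

\begin{mydef}
A \emph{$\sigma$-chart} is a finite set $\Gamma\subseteq G\times\Lambda$ that projects onto $G$, together with pairs $(b,u_b)\in\Gamma$ indexed by a basis $B$, such that $u_b-u\in\sigma^\vee$ for all $(e,u)\in\Gamma$ and all $b\in C(e,B)$.
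\end{mydef}

By Example~\ref{eg:copies}, the functions $y_{e,u}$ with $(e,u)\in\Gamma$ identify $N_\R\times L(\nu)$ with a family whose finite Pl\"ucker coordinates are
\[
\nu_{\{e_1,\dots,e_r\}}+\chi^{\sum_bu_b-\sum_iu_i},\qquad(e_i,u_i)\in\Gamma.
\]
By Hall's theorem, a basis $\{e_1,\dots,e_r\}$ can be matched with $B$ so that each $e_i$ is matched with an element of $C(e_i,B)$. Hence the exponent lies in $\sigma^\vee$. The family therefore extends to a tropical vector bundle $E(\Gamma)$ on $U_\sigma$. Translation by $N_\R$ shifts each coordinate $y_{e,u}$ by a constant, so it extends to an action on $E(\Gamma)$.

\begin{lem}\label{lem:monomial}
Let $V\subseteq N_\R$ be open and connected. Let $\varphi\colon L_V(p)\to L_V(p')$ be an isomorphism of bundles whose underlying matroids are simple. Then there are a bijection $e\mapsto e'$ of ground sets and affine functions $a_e$ on $V$ such that $\varphi(v)_{e'}=v_e+a_e$.
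\end{lem}

\begin{proof}
Consider one fiber. The support of $v$ is contained in that of $v'$ if and only if $v\le v'+c$ for some $c\in\R$. So, by (L2), $\varphi$ induces an isomorphism of lattices of flats. Let $e\mapsto e'$ be the induced bijection on atoms. We have $v_e\le v'_e$ if and only if $v\le\max(v',z)$ for some $z$ in the fiber with $z_e=-\infty$; one may take for $z$ a large vector with zero set $\{e\}$. Hence $\varphi(v)_{e'}$ depends only on $v_e$. By linearity it equals $v_e+a_e$ for a constant $a_e$.

Over $V$ the underlying matroids are constant. Applying $\varphi$ to a continuous section with zero set $\{e\}$ shows that $e'$ is locally constant. Applying it to a cocircuit whose support contains $e$ shows that $a_e$ is affine.
\end{proof}

\begin{lem}\label{lem:torus}
Every tropical vector bundle on $N_\R$ is isomorphic to $N_\R\times L(\nu)$ for a simple valuated matroid $\nu$.
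\end{lem}

\begin{proof}
Over a connected open set, parallel coordinates differ by an affine function. So we may delete loops and parallel elements from each chart. By Lemma~\ref{lem:monomial}, the remaining coordinates are unique up to order and up to affine functions. Since $N_\R$ is simply connected and $\Aff_{N_\R}$ is a constant sheaf, they can be chosen globally. The bundle is then $L_{N_\R}(p)$, where $p_B=\nu_B+\langle m_B,\cdot\,\rangle$ for the bases $B$ of a fixed simple matroid, and $m_B\in\Lambda$.

In each three-term Pl\"ucker relation, the maximum is attained twice on all of $N_\R$. So two of the terms are identical, and the third never exceeds them. Hence all finite terms have the same slope. This says that all cross ratios of $B\mapsto m_B$ vanish. A valuated matroid with vanishing cross ratios has the form $B\mapsto m_0+\sum_{e\in B}u_e$ \cite{Wen89}, \cite[\S9]{BHKKL25}, and we apply this to each coordinate of $m$. If $e$ and $e'$ lie in the same connected component, then $u_e-u_{e'}$ is a difference of two values $m_B$. So we can choose all $u_e\in\Lambda$. Subtracting $\langle u_e,\cdot\,\rangle$ from $v_e$ makes the family constant.
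\end{proof}

\begin{mythm}\label{thm:klyachko}
Let $E$ be a tropical vector bundle on $X_\Delta$, and fix an isomorphism $E|_{N_\R}\cong N_\R\times L(\nu)$ as in Lemma~\ref{lem:torus}.
\begin{enumerate}
\item For each cone $\sigma$, this isomorphism extends to an isomorphism $E|_{U_\sigma}\cong E(\Gamma_\sigma)$ for some $\sigma$-chart $\Gamma_\sigma$. In particular, the torus action lifts to $E$.
\item The flats \eqref{eq:klyachko} defined by $\Gamma_\sigma$ do not depend on $\sigma$, and so form a Klyachko datum.
\end{enumerate}
Conversely, every Klyachko datum arises in this way.
\end{mythm}

\begin{proof}
Consider two bundles that are identified with $N_\R\times L(\nu)$ over $N_\R$. We say that they \emph{agree} at a point if the identification extends to an isomorphism near that point. By (L1) every vector lies on a continuous local section, so the part over $N_\R$ is dense. Hence such extensions are unique, and they glue.

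(1) Let $x\in O(\sigma)$. Choose a chart $L_U(p)$ of $E$ at $x$ such that $U\cap N_\R$ is connected, and delete the coordinates that are identically $-\infty$. By Lemma~\ref{lem:monomial}, each remaining coordinate equals some $y_{e,u}$ up to a constant. Let $\Gamma_x$ be the set of pairs that occur; it projects onto $G$. A basis of $M(p(x))$ gives pairs $(b,u_b)$ indexed by a basis $B$ of $\nu$, and we normalize its Pl\"ucker coordinate to be $0$. For $(e,u)\in\Gamma_x$ and $b\in C(e,B)$, exchanging $(b,u_b)$ for $(e,u)$ gives a Pl\"ucker coordinate equal to $\chi^{u_b-u}$ up to a constant. It is bounded above near $x$, so $u_b-u\in\sigma^\vee$. Thus $\Gamma_x$ is a $\sigma$-chart, and $E$ agrees with $E(\Gamma_x)$ at $x$.

Let $\tau$ be a face of $\sigma$, and let $A\subseteq O(\tau)$ be the set of points at which $E$ and $E(\Gamma_x)$ agree. This set is open, and it is nonempty because $x$ lies in the closure of $O(\tau)$. Let $x'\in O(\tau)$ be a limit of points of $A$. Then $E(\Gamma_x)$ and $E(\Gamma_{x'})$ agree at some point of $O(\tau)$. Both are equivariant, so they agree at $x'$, and hence $x'\in A$. Since $O(\tau)$ is connected, $A=O(\tau)$. We can therefore take $\Gamma_\sigma=\Gamma_x$.

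(2) For a ray $\rho$ of $\sigma$, put $d_\rho(e)=\min_{b\in C(e,B)}\langle u_b,n_\rho\rangle$. The flat \eqref{eq:klyachko} equals $\{e:d_\rho(e)\ge j\}$. We claim that $\langle u,n_\rho\rangle\le d_\rho(e)$ if and only if $y_{e,u}$ is bounded above near the zero vector over a point of $O(\rho)$. This description does not involve $\sigma$, so it proves (2).

By \eqref{eq:circuit}, the function $y_{e,u}$ is at most $\max_{b\in C(e,B)}(y_{b,u_b}+\chi^{u_b-u})$ plus a constant. This gives one implication. For the other, let $b\in C(e,B)$, and consider the cocircuit section that vanishes on $B-b$ and on which $y_{b,u_b}$ is a very negative constant. Along it, $y_{e,u}$ equals $\chi^{u_b-u}$ up to a constant. This is unbounded above if $\langle u,n_\rho\rangle>\langle u_b,n_\rho\rangle$.

For the converse, take a Klyachko datum and put $d_\rho(e)=\max\{j:e\in F^\rho(j)\}$. For each $\sigma$ and $e$, the characters $\chi^{-u}$ with $\langle u,n_\rho\rangle\le d_\rho(e)$ for all rays $\rho$ of $\sigma$ are the monomial sections of a toric Weil divisor. They are finitely generated over $\sigma^\vee\cap\Lambda$, and generators for $\sigma$ are also generators for each face of $\sigma$. Let $\Gamma_\sigma$ consist of the pairs $(e,u)$ given by such generators, together with the pairs $(b,u_b)$. This is a $\sigma$-chart. Over $U_{\sigma\cap\sigma'}$, each coordinate of $E(\Gamma_\sigma)$ is a coordinate of $E(\Gamma_{\sigma'})$ plus a monomial, and conversely. So the bundles $E(\Gamma_\sigma)$ agree on overlaps, and they glue to the required bundle.
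\end{proof}

\begin{rmk}
If $\nu$ is a free matroid, then the coordinates $y_{b,u_b}$ identify $E(\Gamma_\sigma)$ with $U_\sigma\times\T^r$. In this case $E$ is an equivariant sum of line bundles, which is the situation described in \cite{JMTb}.
\end{rmk}

\end{document}
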